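\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{Sharp bootstrap bounds for digitized scalar field theory on any lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Digitizing a scalar field in the harmonic basis adds boundary terms to the bootstrap relations. Earlier work treated one oscillator with $n_{max}=4$ and dropped these terms. We show that the positivity constraints themselves control them, for any number of coupled oscillators. For $\lambda\phi^4$ and a basis of frequency $\omega$, every solution of the ground state constraints gives the highest levels a weight of at most $\exp[-(\frac43-o(1))\lambda^{-1/4}(\omega n_{max})^{3/4}]$. The bound is uniform in the volume and requires no mass gap. Both the exponent $3/4$ and the constant are optimal; the exponent previously proved for lattice ground states was $1/4$. The same bound holds for the digitization error of the vacuum energy density, and it becomes $e^{-cn_{max}}$ when $\omega$ is tuned. As a result, the digitized bootstrap gives convergent two-sided bounds for the undigitized theory in infinite volume. We also treat polynomial interactions of every higher even degree.
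\end{abstract}

\section{Introduction}

A quantum simulation of $\lambda\phi^4$ theory can keep only finitely many states at each lattice site \cite{JLP,KS}. The digitization of \cite{MM} keeps the lowest $n=n_{max}$ oscillator levels, so that the field takes its values at the zeros of a Hermite polynomial. With $N=a^\dagger a$, the truncated ladder operators obey
\begin{equation}\label{alg}
[a,a^\dagger]=1-n\ket{n-1}\bra{n-1},\qquad [N,a]=-a,\qquad [N,a^\dagger]=a^\dagger .
\end{equation}

In \cite{OM}, Ozzello and Meurice applied the quantum mechanical bootstrap \cite{HHK,BH} to one such oscillator and obtained energy windows for $n=4$. The projector in \eqref{alg} brings overlaps with the highest levels into their relations. We call these overlaps \emph{boundary terms}. The windows of \cite{OM} are obtained by setting them to zero, and larger $n$ and coupled oscillators are left open. For undigitized systems, a lattice bootstrap was set up in \cite{Law}, and convergence for a class of polynomial Schr\"odinger operators was proved in \cite{ZK}.

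The size of the boundary terms is a question about large occupation numbers. Energy arguments give truncation bounds that decay as a power \cite{JLP,YKJ}, although much faster convergence is seen numerically \cite{KS,Mac}. The truncation theorem of \cite{Tong} does not cover quartic interactions. For the undigitized quartic lattice, Kim and Kuwahara \cite{KK} proved that a gapped ground state has $\Pr(N_i\ge k)\le Ce^{-ck^{1/4}}$. The moment bounds of Shang, Kim and Kuwahara \cite{SKK} give the same exponent without a gap. These are the strongest ground state bounds, uniform in the volume, that we know of. Truncation of real time evolution is treated in \cite{SKK,LS}.

Here we prove, from bootstrap constraints that involve only two sites at a time, that
\begin{equation}\label{headline}
\Pr(N_i\ge k)\le \exp\Big[-\Big(\frac43-o(1)\Big)\lambda^{-1/4}(\omega k)^{3/4}\Big].
\end{equation}
This holds uniformly in the volume and in $n$, including $n=\infty$. On no finite lattice can the constant $4/3$ be increased.

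We first set out the constraints and the algorithm. We then study undigitized oscillators, where we find a limit on how fast the occupation probabilities can decay (Theorem \ref{lower}). Next we show that the digitized bootstrap reaches this limit (Theorem \ref{main}). Finally, we derive error bounds for the spectrum and energy windows for the infinite lattice (Theorems \ref{spec}--\ref{window}).

\section{Background}

\subsection{Bootstrap Foundations}

Let $2\le n\le\infty$, let $\Pi$ project onto $\ket0,\dots,\ket{n-1}$, and replace $a$ by $\Pi a\Pi$. We choose units in which the basis frequency satisfies $\omega\ge1$, and write the field as $x=(a+a^\dagger)/\sqrt{2\omega}$. On a set of sites $\Lambda$ the Hamiltonian is
\begin{equation}\label{ham}
H=\sum_i h_i-\sum_{i<j}J_{ij}x_ix_j,\qquad h=\omega\Big(N+\frac12\Big)-\frac{\omega^2}{2}x^2+V(x).
\end{equation}
Here $V(x)=\lambda x^{2m}+\dots$ is a real polynomial of degree $2m\ge4$ with $\lambda>0$. The couplings are real and symmetric, with $J_{ii}=0$ and $\sum_j|J_{ij}|\le J$. We write $H^{(n)}$ and $h^{(n)}$ when the cutoff matters.

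For $n=\infty$ we have $h=p^2/2+V(x)$, whatever $\omega$ is. The choice $V=\omega^2x^2/2+\lambda x^4$ gives the digitized anharmonic oscillator. Lattice field theory in any dimension is included, since the diagonal part of the gradient term can be put in $V$. For every $n$,
\begin{equation}\label{x2}
\omega x^2\le 2N+1,\qquad h_{00}:=\bra0h\ket0\le C\omega .
\end{equation}
The following constants will appear throughout:
\begin{equation}\label{const}
\alpha=\frac{m+1}{2m},\qquad \sigma=\sin\frac{\pi}{2m},\qquad \gamma=\frac{\sqrt2\,\sigma}{\alpha\,\lambda^{1/2m}} .
\end{equation}
For the quartic theory, $\alpha=3/4$ and $\gamma=\frac43\lambda^{-1/4}$.

An eigenstate whose energy is at most $\Delta\ge0$ above the ground state satisfies
\begin{align}
\av{[H,O]}&=0,\label{S}\\
\av{O^\dagger[H,O]}&\ge-\Delta\av{O^\dagger O}.\label{P}
\end{align}
For $\Delta=0$, the second line is the ground state positivity constraint used in \cite{FFS,Ara}. If $O$ acts only on site $i$, then $H$ can be replaced in both lines by
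\[
H_i=h_i-x_i\sum_jJ_{ij}x_j ,
\]
so only one-site and two-site expectation values occur.

For finite $n$, a \emph{$\Delta$-feasible point} is a family of two-site density matrices, with consistent one-site marginals, that satisfies \eqref{S} and \eqref{P} for all one-site operators. It need not come from a state of the whole lattice, and $\Lambda$ may be countably infinite. For $n=\infty$ we use the term only for eigenstates of a finite lattice with excitation energy at most $\Delta$. These are Schwartz functions, and unbounded operators are understood to act on such functions.

We will use one consequence of \eqref{P}. Let $w$ be a bounded Hermitian operator on site $i$, and let $O_l=\ket0\bra l w$. Since $\bra0x\ket0=0$, we have $\sum_lO_l^\dagger[H_i,O_l]=h_{00}w^2-w^2H_i$ and $\sum_lO_l^\dagger O_l=w^2$. Therefore
\begin{equation}\label{reset}
\re\av{w^2H_i}\le(h_{00}+\Delta)\av{w^2}.
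\end{equation}

\subsection{Bootstrap Algorithm}\label{algo}

Consider the lattice $\mathbb Z^d$ with nearest neighbor coupling $\kappa$ and a finite cutoff $n$. At depth $K\ge1$ the algorithm is as follows.
\begin{enumerate}
\item Take a cube $X$ of side $K$. The unknown is a density matrix on the concentric cube of side $K+2$. Its positivity is the usual condition $\av{O^\dagger O}\ge0$.
\item Require all bonds in the same direction to have the same two-site marginal.
\item Impose \eqref{S} and \eqref{P}, with $\Delta=0$, for all $O$ supported in $X$.
\item Minimize and maximize the energy density $e=\av{h_0}-\kappa\sum_{\mu=1}^d\av{x_0x_{\hat\mu}}$. Call the resulting interval $I_{n,K}$.
\end{enumerate}
The last step consists of two finite semidefinite programs. No boundary term is dropped.

\section{Infinite Anharmonic Oscillators}

We begin with $n=\infty$, which sets the benchmark for the digitized theory. For a single function decaying like $e^{-c|x|^{m+1}}$, the exponent $\alpha$ is familiar from the asymptotics of Hermite series \cite{Boyd}. To treat interacting lattices we use Morgan's uncertainty principle \cite{Morgan}, in the integral form of \cite[Theorem 1.4]{BDJ}. For the conjugate exponents $m+1$ and $2\alpha$, and the Fourier kernel $e^{-ipx}$, it reads as follows. If $\chi\in L^2(\mathbb R)$ satisfies
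\begin{equation}\label{morgan}
\int|\chi(x)|\,e^{|Ax|^{m+1}/(m+1)}dx<\infty,\qquad \int|\hat\chi(p)|\,e^{|A'p|^{2\alpha}/(2\alpha)}dp<\infty
\end{equation}
for positive $A,A'$ with $(AA')^{2\alpha}>|\cos\pi\alpha|=\sigma$, then $\chi=0$.

\begin{theorem}\label{lower}
Let $n=\infty$ and let $\Lambda$ be finite. In every eigenstate and at every site,
\[
\limsup_{k\to\infty}\,(\omega k)^{-\alpha}\log\Pr(N_i\ge k)\ge-\gamma .
\]
\end{theorem}

\begin{proof}
We first show decay in the field. Fix $A>0$ with $A^{2m+2}<2\lambda$. Use \eqref{reset} with
\[
w_i=\exp\big[A^{m+1}\min(|x_i|,R)^{m+1}/(m+1)\big].
\]
Integration by parts gives $\re\av{w_i^2p_i^2}\ge-\av{(w_i')^2}\ge-A^{2m+2}\av{x_i^{2m}w_i^2}$. The weight is nondecreasing in $|x|$, so $w_i^2|x_ix_j|\le w_i^2x_i^2+w_j^2x_j^2$. Summing over sites gives
\[
\sum_i\av{w_i^2\,U(x_i)}\le0,\qquad U(x)=V(x)-\tfrac12A^{2m+2}x^{2m}-2Jx^2-h_{00}-\Delta .
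\]
Outside a bounded interval $U\ge1$, and inside it $w_i$ is bounded independently of $R$. Thus $\av{w_i^2}$ stays bounded as $R\to\infty$, and
\begin{equation}\label{xdecay}
\big\langle e^{2|Ax_i|^{m+1}/(m+1)}\big\rangle<\infty .
\end{equation}

Suppose now that the theorem fails at some site, whose index we omit. Then $\av{e^{\gamma_1(\omega N)^\alpha}}<\infty$ for some $\gamma_1>\gamma$. Maximizing $t^re^{-\gamma_1t^\alpha}$ over $t$ gives, as $r\to\infty$,
\[
\av{(\omega N)^r}^{1/r}\le(1+o(1))\Big(\frac{r}{e\alpha\gamma_1}\Big)^{1/\alpha}.
\]
Expanding $p^r$ into $2^r$ products of ladder operators gives $\av{(p^2/2)^r}\le\av{(\omega N+\omega r)^r}$. By Minkowski's inequality and $\alpha<1$, the displayed bound therefore also holds for $\av{(p^2/2)^r}^{1/r}$. H\"older's inequality with $r=\lceil\alpha l\rceil$ then yields
\[
\av{(p^2/2)^{\alpha l}}\le\big[(1+o(1))\,l/(e\gamma_1)\big]^l .
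\]
Summing the exponential series, we find that $\av{e^{\gamma_2(p^2/2)^\alpha}}<\infty$ for $\gamma<\gamma_2<\gamma_1$.

Let $\chi$ be an eigenvector of the one-site density matrix with positive eigenvalue. It inherits this bound and \eqref{xdecay}. By the Cauchy--Schwarz inequality it satisfies \eqref{morgan} whenever $A^{2m+2}<2\lambda$ and $A'^{2\alpha}<2^{-\alpha}\alpha\gamma_2$. The supremum of $(AA')^{2\alpha}$ over these choices is
\[
(2\lambda)^{1/2m}\,2^{-\alpha}\alpha\gamma_2=\sigma\gamma_2/\gamma>\sigma .
\]
Hence $\chi=0$, a contradiction.
\end{proof}

\section{Applications for Digitization}

We now return to finite $n$. We first determine what Hankel positivity alone can say, then bound the boundary terms, and then draw the consequences for the energies.

\subsection{Digitized Oscillators}

It was predicted in \cite{OM}, and checked for $n=4$, that Hankel positivity is equivalent to positivity of the probabilities of the allowed field values. This holds for every $n$ and every finite lattice, by a classical factorization. The matrix $x$ has $n$ distinct eigenvalues. A real moment functional that respects the Hermite relation at each site therefore has the form $\av F=\sum_zP_zF(z)$, with unique real weights $P_z$ on the grid of field values. On monomials of degree less than $n$ in each variable, its Hankel matrix is
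\[
\mathsf V^T\operatorname{diag}(P_z)\,\mathsf V ,
\]
where $\mathsf V$ is a tensor power of an invertible Vandermonde matrix. This is positive semidefinite exactly when all $P_z\ge0$. For one site with even $n$ and vanishing odd moments, the same argument in the variable $x^2$ applies to the $\frac n2\times\frac n2$ matrix of \cite{OM}.

This condition does not involve the Hamiltonian. Information about the energy comes from the relations that contain the boundary terms, and dropping those terms can exclude true levels. For the harmonic oscillator with $n=4$, the relation in \cite{OM} is $\av{x^2}=E-2|\langle E|3\rangle|^2$. Without the overlap it gives $E\le(3+\sqrt6)/2$, which excludes the level $7/2$. A bound on the overlaps is therefore needed. By the Cauchy--Schwarz inequality, every entry of a one-site density matrix between levels $l,l'\ge k$ has modulus at most $\Pr(N\ge k)$, so it is enough to bound this probability.

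\subsection{Boundary Terms}

\begin{theorem}\label{main}
For each $\varepsilon\in(0,1)$ there is a constant $C_1$, depending only on $\varepsilon$, $V$ and $J$, with the following property. For all $2\le n\le\infty$ and $\omega\ge1$, every $\Delta$-feasible point satisfies
\begin{equation}\label{tail}
\Pr(N_i\ge k)\le e^{-(1-\varepsilon)\gamma(\omega k)^\alpha}
\end{equation}
at every site, for all integers $k\ge C_1\big(\omega^{(m+1)/(m-1)}+\Delta/\omega\big)$.
\end{theorem}

The proof uses an exponential weight $w(N)$, following the method of Combes--Thomas and Agmon \cite{CT,Agmon}. Conjugation by $w$ shifts the field by an imaginary amount, $u\to\zeta=u+iv$. In the quartic case, \eqref{reset} alone leads to the estimate $\re\zeta^4\ge-8v^4$, which does not give the best constant. Stationarity \eqref{S} lets us add a multiple of $\im\zeta^4$, and
\[
\re\zeta^4+\frac uv\im\zeta^4=5(u^2-v^2)^2-4v^4 .
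\]
The improvement from $8$ to $4$ is exactly what is needed to meet Theorem \ref{lower}. The following lemma removes the singular factor $1/v$ and covers all degrees.

\begin{lemma}
Let $\tau,R>0$. There are an odd real polynomial $q$, a real symmetric matrix polynomial $\Gamma$ and a number $c>0$ such that $\Gamma(v)\ge c$ for $|v|\le R$ and, for all real $u,v$,
\begin{equation}\label{sos}
\re\zeta^{2m}+u\,q(v)\im\zeta^{2m}+(v/\sigma)^{2m}+\tau=\sum_{r,t=0}^mu^r\,\Gamma_{rt}(v)\,u^t .
\end{equation}
\end{lemma}

\begin{proof}
Let $G_0=\re\zeta^{2m}$. By homogeneity, $G_0\ge-Cv^{2m}$. For $v\neq0$ let
\[
G_1=G_0+\frac uv\im\zeta^{2m}=\frac{\im\zeta^{2m+1}}{v}.
\]
This is a polynomial in $u$ with leading term $(2m+1)u^{2m}$ and derivative $(2m+1)\im\zeta^{2m}/v$. At its minimum $\zeta^{2m}$ is real. Thus $\arg\zeta$ is a multiple of $\pi/2m$, so $|\zeta|\le|v|/\sigma$, and the minimum value is $\zeta^{2m}$. It follows that $G_1\ge-(v/\sigma)^{2m}$.

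First try the continuous odd function $q_0(v)=v/\max(v^2,v_0^2)$, and put $\rho=vq_0(v)\in[0,1]$. The first two terms of \eqref{sos} become $(1-\rho)G_0+\rho G_1$, with $\rho=1$ for $|v|\ge v_0$. For small $v_0$, the left side of \eqref{sos} is therefore at least $\tau/2$. Its leading coefficient in $u$ is $1+2m\rho\ge1$, and its other coefficients are bounded for $|v|\le R$. On this strip it is thus at least $4c\sum_{r=0}^mu^{2r}$ for some $c>0$. Since $|u\im\zeta^{2m}|\le C(1+u^{2m})$ on the strip, we may replace $q_0$ by a uniformly close odd polynomial $q$ and keep the lower bound with $3c$.

A nonnegative polynomial in one variable is a sum of squares. For each $|v|\le R$, the left side of \eqref{sos} therefore has a Gram matrix that is at least $3c$. All its Gram matrices have the form $\Gamma_0(v)+Y$, where $\Gamma_0$ is a fixed polynomial choice and $Y$ lies in a linear space independent of $v$. A value of $Y$ that gives $3c$ at one point gives $2c$ nearby. A partition of unity then provides a continuous $Y(v)$ with $\Gamma_0+Y\ge2c$ on $[-R,R]$. Approximating $Y$ by a polynomial with values in the same linear space completes the proof.
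\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $k<n$. For operators we write $\re T=(T+T^\dagger)/2$ and $\im T=(T-T^\dagger)/2i$.

\medskip\noindent\emph{Step 1: scaling.} Let $S\ket l=\ket{l+1}$ and define
\[
\theta=\omega^\alpha k^{\alpha-1},\qquad s=\frac Nk,\qquad \xi=\frac{x}{(\omega k)^{1/2m}}=\frac1\theta\Big(\sqrt{s/2}\;S+S^\dagger\sqrt{s/2}\Big).
\]
Then $\theta k=(\omega k)^\alpha$ and $\theta^2k=\omega(\omega k)^{1/m}\ge1$. The hypothesis gives $\theta\le C_1^{\alpha-1}$ and $\Delta/(\omega k)\le1/C_1$. Below, $C$ denotes constants that depend only on $\varepsilon,V,J$. The symbol $o(1)$ denotes quantities that tend to zero as $C_1\to\infty$, uniformly in $k$, $\omega$, $n$, $\Delta$ and the lattice. In particular $\theta$, $1/k$ and $(h_{00}+\Delta)/(\omega k)$ are $o(1)$. Since $\omega^2x^2/(\omega k)=\theta^2\xi^2$,
\begin{equation}\label{hscaled}
\frac h{\omega k}=s+\lambda\xi^{2m}+\sum_{r<2m}o(1)\,\xi^r .
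\end{equation}

\medskip\noindent\emph{Step 2: operator ordering.} Call an operator \emph{slow} if it has the form $\sum_{|r|\le C}b_r(s)S^r$, where $S^{-1}$ means $S^\dagger$. The functions $b_r$ may depend on $k$ and $\omega$. They must be smooth and supported in a fixed compact subset of $(0,1)$, and they and each of their derivatives must be uniformly bounded. For large $C_1$, slow operators vanish near both ends of the ladder, so the following computations are the same for every $n>k$.

Slow operators have uniformly bounded norm. From $S\,b(s)=b(s-1/k)S$, their products and adjoints are slow. The commutator of a slow operator with another one, or with $s$, is $1/k$ times a slow operator. Next to a slow operator $B$, the function $\sqrt{s/2}$ in $\xi$ may be replaced by a smooth function of compact support. Hence $\theta\xi B$ is slow, and $[\xi,B]$ is $1/(\theta k)$ times a slow operator. Note that $1/k\le1/(\theta k)\le\theta$.

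Let $\cD_r$ be the class of linear combinations of products of slow operators and at most $r$ factors of $\xi$. The coefficients, the number of terms and the number of factors must be uniformly bounded, and the identity is included. We have two rules.
\begin{itemize}
\item[(i)] Reordering a product in $\cD_r$ changes it by an element of $\theta\cD_r$.
\item[(ii)] If $T\in\cD_{2m}$, then $\pm\re T\le C(1+\xi^{2m})$.
\end{itemize}
Rule (i) follows from the commutators just listed. For (ii), commute the slow factors to the middle of each product. Each commutator removes a factor of $\xi$, so by induction $T$ is a sum of terms $\xi^rB\xi^t$ with $r,t\le m$ and $\|B\|\le C$. The Cauchy--Schwarz inequality then gives the rule.

\medskip\noindent\emph{Step 3: the weight.} Choose $\delta\in(0,\frac12)$ with $(1-\delta)(1-\delta^\alpha)>1-\varepsilon$. There is then a smooth $f$, vanishing for $s\le\delta$ and with $f'$ compactly supported in $(\delta,1)$, such that
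\begin{equation}\label{f}
0\le f'(s)\le(1-\delta)\frac{\gamma\alpha}2s^{\alpha-1},\qquad 2f(1)\ge(1-\varepsilon)\gamma .
\end{equation}
Set $w=e^{\theta kf(s)}$. Then $wSw^{-1}=e^{\theta g(s)}S$ and $wS^\dagger w^{-1}=S^\dagger e^{-\theta g(s)}$, where $g(s)=k[f(s)-f(s-1/k)]$. We have $(e^{\pm\theta g}-1)/\theta=\pm f'+O(\theta)$, and likewise for each derivative. Therefore
\begin{equation}\label{shift}
w\xi w^{-1}=\xi+iy+\theta B,\qquad iy=bS-S^\dagger b,\qquad b=\sqrt{s/2}\,f'(s),
\end{equation}
with $B$ slow. The operator $y$ is slow and Hermitian, and $\|y\|\le R:=2\sup b$.

Let $\tilde y=bS+S^\dagger b$. Modulo $\theta\cD_0$ we have $y^2+\tilde y^2=4b^2$, and hence, by rule (i),
\[
(2b)^{2m}=\sum_{r=0}^m\binom mr\,(y^r\tilde y^{\,m-r})^\dagger(y^r\tilde y^{\,m-r})\quad\text{modulo }\theta\cD_0 .
\]
Keeping only the term $r=m$ gives $y^{2m}\le(2b)^{2m}+C\theta$. By \eqref{const} and \eqref{f}, $2b\le(1-\delta)\sigma(s/\lambda)^{1/2m}$. Thus
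\begin{equation}\label{ybound}
\lambda\,(y/\sigma)^{2m}\le(1-\delta)s+C\theta .
\end{equation}

\medskip\noindent\emph{Step 4: combining the constraints.} Apply the Lemma with this $R$ and with $\tau=\delta^2/(2\lambda)$. Since $q(0)=0$, the operator $q(y)$ is slow. Put $M=\re(\xi q(y))\in\cD_1$, which has finite rank, and define
\[
\cL(T)=\re(wTw^{-1})+\im(MwTw^{-1}).
\]
Let $w$ and $M$ act on site $i$. Constraint \eqref{S} for $O=wMw$ says that $\av{w\im(MwH_iw^{-1})w}=0$. Adding this to \eqref{reset} gives
\begin{equation}\label{master}
\av{w\,\cL(H_i)\,w}\le(h_{00}+\Delta)\av{w^2}.
\end{equation}

\medskip\noindent\emph{Step 5: the one-site terms.} Since $\theta M$ is slow, $\cL(s)-s=[M,s]/2i\in\theta\cD_0$. For $r\ge1$, equation \eqref{shift} gives
\[
w\xi^rw^{-1}=\xi^r+T_r,\qquad T_r\in\cD_{r-1},\qquad T_r=(\xi+iy)^r-\xi^r\ \text{ modulo }\theta\cD_{r-1}.
\]
The only term of $\cL(\xi^r)$ with $r+1$ factors of $\xi$ is $\im(M\xi^r)=[M,\xi^r]/2i$. It lies in $\theta\cD_r$, because $[M,\xi]\in\theta\cD_1$. Hence $\cL(\xi^r)\in\cD_r$.

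In the remaining terms, $\re(\xi^r+T_r)+\im(MT_r)$, rule (i) lets us treat $\xi$ and $y$ as commuting real variables modulo $\theta\cD_r$. For $r=2m$ these terms become the first two terms of \eqref{sos}. Therefore
\[
\cL(\xi^{2m})=\sum_{r,t=0}^m\xi^r\,\Gamma_{rt}(y)\,\xi^t-(y/\sigma)^{2m}-\tau\quad\text{modulo }\theta\cD_{2m}.
\]
By the spectral theorem for $y$, the operator matrix $\Gamma(y)$ is at least $c$. The sum is thus at least $c(1+\xi^{2m})$. Using \eqref{hscaled}, \eqref{ybound} and rule (ii), we obtain
\begin{equation}\label{onesite}
\frac{\cL(h)}{\omega k}\ge\delta s-\frac{\delta^2}2+\big(\lambda c-o(1)\big)(1+\xi^{2m}).
\end{equation}

\medskip\noindent\emph{Step 6: the couplings.} For $j\ne i$ we have $\cL(x_ix_j)/(\omega k)=(\theta/\omega)^2\cL(\xi_i)\,\xi_j$. Here $\cL(\xi_i)\in\cD_1$ is Hermitian, and \eqref{x2} gives $\theta^2\xi_j^2\le2s_j+1/k$. Hence
\begin{equation}\label{bond}
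\pm\frac{\cL(x_ix_j)}{\omega k}\le\frac\theta2\Big(\cL(\xi_i)^2+\theta^2\xi_j^2\Big)\le C\theta\,(1+\xi_i^{2m})+\theta s_j .
\end{equation}
Insert \eqref{onesite} and \eqref{bond} into \eqref{master}. For large $C_1$, the term $\lambda c(1+\xi_i^{2m})$ absorbs all one-site errors, including the right side of \eqref{master}. What remains is
\begin{equation}\label{close}
\big\langle w_i^2(\delta s_i-\delta^2/2)\big\rangle\le\theta\sum_j|J_{ij}|\av{w_i^2s_j}.
\end{equation}

Let $Z=\sup_i\av{w_i^2s_i}$, which is finite for every feasible point. Since $w$ is nondecreasing in $s$, we have $w_i^2s_j\le w_i^2s_i+w_j^2s_j$. The right side of \eqref{close} is therefore at most $2\theta JZ$. Since $w=1$ for $s\le\delta$, the left side is at least $\frac\delta2\av{w_i^2s_i}-\frac{\delta^2}2$. Taking the supremum over $i$ gives
\[
\frac\delta2Z\le\frac{\delta^2}2+2\theta JZ .
\]
Once $8\theta J\le\delta$, this implies $Z\le2\delta\le1$. Finally, on levels $N\ge k$ we have $w^2s\ge e^{2\theta kf(1)}\ge e^{(1-\varepsilon)\gamma(\omega k)^\alpha}$. This proves \eqref{tail}.
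\end{proof}

\subsection{Digitized Results}

We can now compare the digitized and undigitized spectra. On a finite lattice let $E_0\le E_1\le\dots$ be the levels of $H^{(\infty)}$, and let $E_\nu^{(n)}$ be those of $H^{(n)}$, both counted with multiplicity. Fix $\varepsilon\in(0,1)$ and write
\[
\eta_n=e^{-(1-\varepsilon)\gamma(\omega n)^\alpha}.
\]

\begin{theorem}\label{spec}
There is a constant $C_2$, depending only on $\varepsilon$, $V$ and $J$, such that for every finite lattice and every $n\ge C_2\,\omega^{(m+1)/(m-1)}$,
\begin{equation}\label{dens}
|E_0^{(n)}-E_0|\le|\Lambda|\,\eta_n .
\end{equation}
If also $\omega n\ge C_2(E_\nu-E_0)$ and $(\nu+1)|\Lambda|\eta_n\le1$, then $|E_\nu^{(n)}-E_\nu|\le(\nu+1)|\Lambda|\,\eta_n$.
\end{theorem}

\begin{proof}
Let $Q_i$ project onto $N_i\ge n-2m$, and let $\cB=\sum_iQ_i(\omega N_i)^m$. Write $\Pi_\Lambda=\prod_i\Pi_i$. Let $\Phi$ be the tensor product over sites of the map
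\[
T\mapsto\Pi T\Pi+\bra0T\ket0\,(1-\Pi),
\]
which takes digitized operators to undigitized ones. It is unital and completely positive, and $\Pi_\Lambda$ is one of its Kraus operators. Hence $\Phi(T)\ge\Pi_\Lambda T\Pi_\Lambda$ for $T\ge0$. We claim that, for some $C_0\ge1$ depending only on $V$ and $J$,
\begin{equation}\label{compare}
\Pi_\Lambda H^{(\infty)}\Pi_\Lambda\le H^{(n)}+C_0\cB,\qquad \Phi(H^{(n)})\le H^{(\infty)}+C_0\cB .
\end{equation}
The first inequality is on the digitized space and the second on the undigitized one.

The one-site differences $\Pi h^{(\infty)}\Pi-h^{(n)}$ and $\Phi(h^{(n)})-h^{(\infty)}$ connect levels at most $2m$ apart. Their $(l,l')$ entries vanish unless $l,l'\ge n-2m$, and are bounded by $C(\omega l)^m$. As forms they are therefore bounded by $CQ(\omega N)^m$.

The bond terms agree in the first comparison. In the second, $\Phi$ sends the digitized field to $x+D$, where $D=\Pi x\Pi-x$ satisfies $D=QDQ$ and $D^2\le CQN$. The error on a bond is $D_i(x_j+D_j)+x_iD_j$. Each of these two terms is bounded in the manner of
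\[
\pm2D_ix_j\le D_i^2+Q_ix_j^2\le C(Q_iN_i+Q_jN_j).
\]
Here we used \eqref{x2}, which holds for both $x$ and $x+D$, and $Q_iN_j\le Q_iN_i+Q_jN_j$. Summing over bonds proves \eqref{compare}.

Now apply Theorem \ref{main} with $\varepsilon/4$. Take $\Delta=0$ for the first assertion and $\Delta=E_\nu-E_0+2$ for the second. For large $C_2$, every eigenstate of either Hamiltonian with excitation energy at most $\Delta$ obeys
\begin{equation}\label{Bsmall}
C_0\av\cB\le C_0|\Lambda|\sum_{l\ge n-2m}(\omega l)^me^{-(1-\varepsilon/4)\gamma(\omega l)^\alpha}\le\frac{|\Lambda|\,\eta_n}{5\omega n}.
\end{equation}
Evaluate the two inequalities \eqref{compare} in ground states of $H^{(n)}$ and $H^{(\infty)}$ respectively. Since $\Phi(H^{(n)})\ge E_0^{(n)}$, this gives \eqref{dens}.

For the second assertion put $t=(\nu+1)|\Lambda|\eta_n/(5\omega n)\le1/5$. Let $\psi$ be a unit vector in the span of the lowest $\nu+1$ eigenvectors of $H^{(\infty)}$. Bounding $\av\cB_\psi$ by the trace of $\cB$ over this span gives $C_0\av\cB_\psi\le t$. In particular $\|\Pi_\Lambda\psi\|^2\ge1-t$. Moreover,
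\[
\big\langle\Pi_\Lambda(H^{(n)}-E_0^{(n)})\Pi_\Lambda\big\rangle_\psi\le\av{\Phi(H^{(n)})}_\psi-E_0^{(n)}\le E_\nu-E_0^{(n)}+t .
\]
The min--max principle gives $E_\nu^{(n)}-E_0^{(n)}\le(E_\nu-E_0^{(n)}+t)/(1-t)$. The ground state argument showed that $|E_0^{(n)}-E_0|\le t$, and we have $E_\nu-E_0\le\omega n$. Therefore
\[
E_\nu^{(n)}\le E_\nu+t+2t(\omega n+1)\le E_\nu+5\omega n\,t ,
\]
which is the required upper bound. It also shows that $E_\nu^{(n)}-E_0^{(n)}\le\Delta$, so \eqref{Bsmall} applies to the lowest $\nu+1$ eigenvectors of $H^{(n)}$. The first inequality in \eqref{compare} and the min--max principle then give $E_\nu\le E_\nu^{(n)}+t$.
\end{proof}

The undigitized levels do not depend on $\omega$, so we are free to tune it. For $n\ge C_2$ choose $\omega=(n/C_2)^{(m-1)/(m+1)}$, which is proportional to $n^{1/3}$ in the quartic theory. Then $(\omega n)^\alpha$ is proportional to $n$, and \eqref{dens} becomes
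\begin{equation}
|E_0^{(n)}-E_0|\le|\Lambda|\,e^{-cn},
\end{equation}
with $c>0$ depending only on $V$ and $J$. The total vacuum energy is thus reproduced to a small accuracy $\epsilon$ with
\[
\log_2\log(|\Lambda|/\epsilon)+O(1)
\]
qubits per site. Convergence that is doubly exponential in the number of qubits was found numerically for small systems in \cite{KS}. Here it is proved in every volume and at every coupling, including critical ones.

At fixed $\omega$, the rate in Theorem \ref{main} is exact for the digitized theory as well.

\begin{theorem}\label{sharp}
Fix $\omega$ and any finite lattice. Each of the following sequences $\beta_n$ satisfies
\[
\limsup_{n\to\infty}\,(\omega n)^{-\alpha}\log\beta_n=-\gamma .
\]
\begin{itemize}
\item[(a)] $\Pr(N_i\ge n)$ at a fixed site, in a fixed eigenstate of $H^{(\infty)}$.
\item[(b)] The boundary weight $\max_i\Pr(N_i\ge n-2m)$ in a ground state $\psi_n$ of $H^{(n)}$.
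\item[(c)] The minimum of $\av{H^{(\infty)}}-E_0$ over states in the digitized space.
\end{itemize}
\end{theorem}

\begin{proof}
Case (a) is Theorems \ref{lower} and \ref{main}. The upper bound in (b) is Theorem \ref{main}. The upper bound in (c) follows from \eqref{dens}, \eqref{compare} and \eqref{Bsmall}.

The operator $H^{(\infty)}$ is a Schr\"odinger operator with a confining potential, so it has a unique ground state $\Omega$ and $E_1>E_0$. Every unit vector $\psi$ in the digitized space satisfies
\[
1-|\langle\Omega|\psi\rangle|^2\ge1-\|\Pi_\Lambda\Omega\|^2\ge{\Pr}_\Omega(N_i\ge n).
\]
In (c) this gives $\beta_n\ge(E_1-E_0)\Pr_\Omega(N_i\ge n)$, and (a) applies.

For (b), note that on the digitized space $H^{(\infty)}-H^{(n)}$ is a finite sum of terms $TQ_i$ with $\|T\|=O(n^m)$. Hence $\|(H^{(\infty)}-E_0^{(n)})\psi_n\|^2=O(n^{2m}\beta_n)$. Since $E_0^{(n)}\to E_0<E_1$, we get $1-|\langle\Omega|\psi_n\rangle|^2=O(n^{2m}\beta_n)$, and (a) applies again.
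\end{proof}

Finally, we return to the algorithm of Section \ref{algo}. The surface-to-volume argument below is standard and goes back to Anderson \cite{And}. What we add is uniformity in $n$ and the link to the undigitized theory.

\begin{theorem}\label{window}
Let $V$ be even, and fix $\omega$, $\kappa$ and $d$. For $2\le n\le\infty$, the ground state energy per site on a periodic cube has a limit $e^{(n)}$ as the side grows. For every finite $n$ and every $K$,
\[
e^{(n)}\in I_{n,K},\qquad |I_{n,K}|\le C/K ,
\]
with $C$ independent of $n$ and $K$. For $n\ge C_2\,\omega^{(m+1)/(m-1)}$, the interval $I_{n,K}$ enlarged by $\eta_n$ on each side contains $e^{(\infty)}$.
\end{theorem}

\begin{proof}
Let $H_X$ be the digitized Hamiltonian of the cube $X$ with open boundaries, and let $E_X$ be its lowest level. Take any solution of the constraints and put $\beta=\kappa K^{d-1}\sum_\mu\av{x_0x_{\hat\mu}}$. Counting bonds gives $K^de+\beta=\av{H_X}\ge E_X$.

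Since $V$ is even, $H_X$ has a ground state $\Omega_X$ of definite parity, in which every $x_i$ has zero mean. Sum \eqref{P} over the operators $\ket{\Omega_X}\bra l$, where $\ket l$ runs over an orthonormal basis for $X$. This shows that the energy of $X$, together with that of the bonds leaving it, is at most $E_X$. That is, $K^de-\beta\le E_X$. The two inequalities give
\begin{equation}\label{surface}
|e-E_X/K^d|\le d|\kappa|\av{x^2}/K .
\end{equation}
By \eqref{x2}, $h\ge V(x)$. The trial state with $\ket0$ at each site gives $E_X/K^d\le h_{00}$. Hence $\av{V(x)-2d|\kappa|x^2}\le h_{00}$, which bounds $\av{x^2}$ independently of $n$ and $K$. Equation \eqref{surface} now gives $|I_{n,K}|\le C/K$.

On a periodic cube of side larger than $K+2$, the uniform mixture of ground states is translation invariant and satisfies all the constraints. Its energy per site therefore lies in $I_{n,K}$. As $K$ is arbitrary, $e^{(n)}$ exists and lies in $I_{n,K}$. Inequality \eqref{dens} is uniform in the volume and $\eta_n\to0$. So $e^{(\infty)}$ also exists, and $|e^{(\infty)}-e^{(n)}|\le\eta_n$.
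\end{proof}

\section{Future Work}

We have extended the digitized bootstrap from one oscillator at $n_{max}=4$ to arbitrary cutoffs and lattices, and found the exact rate at which its boundary terms vanish. The thresholds $C_1$ and $C_2$ were not evaluated. For a given small cutoff, one can instead maximize the boundary weight over the two-site constraints, which is a semidefinite program. It would be useful to see how early the asymptotic rate sets in.

Three questions remain. First, we proved optimality for the boundary terms and for the variational energy error, but only an upper bound for $|E_0^{(n)}-E_0|$, in which cancellations may occur. Second, our constants depend on $V$ and $J$, and this dependence must be tracked to take a continuum limit. Third, the energy density converges at critical couplings too, but this alone does not show that the critical coupling of the digitized theory in $1+1$ dimensions converges to the undigitized one.

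\end{document}
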